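\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{Relaxation Limit with Large Bounded Data for Compressible Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multidimensional Euler equations with relaxation are studied for any smooth pressure law with $P'>0$. The data are bounded and away from vacuum; they need be neither close to a constant nor convergent at infinity. A global classical solution is shown to exist as soon as the relaxation time, multiplied by a uniformly local critical Besov norm of the initial gradient, is small. The density converges to the solution of the porous medium equation uniformly in space and time, at an optimal rate. For data of any size in the critical Besov space, we also obtain a uniform energy inequality and strong convergence in the critical norm itself.
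\end{abstract}

\noindent\textbf{Keywords:} compressible Euler equations, large data, relaxation limit, uniformly local Besov spaces

\noindent\textbf{AMS subject classification:} 35L45, 35B25, 35Q31, 76N10

\section{Introduction and Main Results}

A barotropic gas subject to friction is governed by
\begin{equation}\label{euler}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho v)=0,\\
&\partial_t(\rho v)+\dv(\rho v\otimes v)+\nabla P(\rho)=-\rho v/\tau,\\
&(\rho,v)|_{t=0}=(\rho_0,v_0).
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho>0$ and the velocity $v\in\R^d$, defined for $t\ge0$ and $x\in\R^d$ with $d\ge2$, and $\tau>0$ is the relaxation time. We assume only that $P\in C^\infty(0,\infty)$ and $P'>0$, which includes $P=A\rho^\gamma$ for all $\gamma\ge1$. A \emph{classical solution} is a $C^1$ solution such that $\rho$, $1/\rho$ and $v$ are bounded on bounded time intervals. We write $\sigma=1+d/2$ for the critical index.

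The first question is whether friction prevents breakdown. It does so for small perturbations of a constant state in Sobolev spaces \cite{STW,WY}, while large solutions may become singular \cite{STW}. In one dimension, solutions with different end states approach diffusion waves; see Hsiao and Liu \cite{HL}, and Zhao \cite{Z} for waves of large strength.

The second question is the limit $\tau\to0$. Formally $\rho v\approx-\tau\nabla P(\rho)$, so that $\rho^\tau(s,x):=\rho(s/\tau,x)$ should approach the solution of the porous medium equation
\begin{equation}\label{pme}
\partial_s\N=\Delta P(\N),\qquad \N|_{s=0}=\rho_0.
\end{equation}
For isothermal flow this was proved by Junca and Rascle \cite{JR} in $BV(\R)$, and by Coulombel and Goudon \cite{CG} for small smooth data in $\R^d$. Xu and Wang \cite{XW}, whose paper is our starting point, treated small data in $B^\sigma_{2,1}$ for all $\gamma\ge1$. They obtained bounds uniform in $\tau$ and local convergence in $B^{\sigma-\delta}_{2,1}$. Crin-Barat and Danchin \cite{CD1,CD2} weakened the smallness condition by using hybrid Besov norms with low frequencies in $L^p$, and found a convergence rate. The range of $p$ was extended to $[2,\infty)$ by Crin-Barat and Song (see the account in \cite{ZSL}) and to $[1,2)$ in \cite{ZSL}. Rates in Sobolev spaces are given in \cite{CPS}, and data with large $L^2$ norm but small higher derivatives are treated in \cite{CHTZZ}. In these multidimensional results the density stays close to a constant.

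For large data and small $\tau$, Peng \cite{P} constructed global smooth solutions in the isothermal case, where \eqref{pme} is the linear heat equation. Peng, Shou and Xu \cite{PSX} and Choi and Jung \cite{CJ} recently did the same for the isothermal Euler--Poisson system. These works use Sobolev spaces above the critical index, with a constant state at infinity or on a torus.

We allow large data for a general pressure law, at critical regularity, and with no prescribed behaviour at infinity. Fix $\zeta\in C_c^\infty(B(0,2))$ with $0\le\zeta\le1$ and $\zeta=1$ on $B(0,1)$, and set
\[
\|f\|_{X_\tau}=\sup_{y\in\R^d}\|\zeta\, f(y+\tau\,\cdot)\|_{B^{d/2}_{2,1}},\qquad X=X_1 .
\]
This norm only looks at one ball of radius $2\tau$ at a time. Our first result concerns global existence.

\begin{thm}\label{thm1}
Let $0<\rho_-\le\rho_+$ and $M>0$. There are $\delta_0,C_0>0$, depending only on $d,P,\rho_\pm,M$, with the following property. Let $\tau>0$, suppose that
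\begin{equation}\label{hyp}
\rho_-\le\rho_0\le\rho_+,\qquad |v_0|\le M,\qquad
\tau\Lambda\le\delta_0,\quad\text{where }\Lambda:=\|\nabla(\rho_0,v_0)\|_{X_\tau},
\end{equation}
and put $G(s)=\Lambda(1+\Lambda^2s)^{-1/2}$.

\emph{(i)} Problem \eqref{euler} has a unique global classical solution. It satisfies $\rho_-/2\le\rho\le2\rho_+$, $|v|\le M+1$ and, for all $t\ge0$,
\begin{equation}\label{decay}
\|\nabla(\rho,v)(t)\|_{X_\tau}\le C_0G(\tau t),\qquad
\|v(t)\|_{L^\infty}\le Me^{-t/\tau}+C_0\tau G(\tau t).
\end{equation}

\emph{(ii)} If moreover $\tau\le1$ and $E_0:=\|(\rho_0-\bar\rho,v_0)\|_{B^\sigma_{2,1}}<\infty$ for a constant $\bar\rho$, then $(\rho-\bar\rho,v)\in\widetilde{\mathcal C}(B^\sigma_{2,1})\cap\widetilde{\mathcal C}^1(B^{\sigma-1}_{2,1})$ and
\begin{equation}\label{energy}
\|(\rho-\bar\rho,v)\|_{\widetilde L^\infty(B^\sigma_{2,1})}
+\frac1{\sqrt\tau}\|v\|_{\widetilde L^2(B^\sigma_{2,1})}
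+\sqrt\tau\|\nabla\rho\|_{\widetilde L^2(B^{\sigma-1}_{2,1})}
\le C_0(1+E_0)^{C_0}E_0 .
\end{equation}
\end{thm}

\begin{rem}
By Lemma \ref{lemX}, $\Lambda\le CE_0$. Hence Theorem 1.1 of \cite{XW} is the case of small $E_0$, and its conclusion extends to all data in $B^\sigma_{2,1}$ away from vacuum once $\tau\le\min\{1,c/E_0\}$. Here $c$ depends on the data only through $\rho_\pm$ and $M$. To our knowledge, large-data global existence for $d\ge2$ and a nonlinear pressure law is new even for smooth, compactly supported perturbations of a constant state.
\end{rem}

\begin{rem}
Split $(\rho_0-\bar\rho,v_0)=f^\ell+f^h$ at frequency about $1/\tau$. Lemma \ref{lemX} and Bernstein's inequality give
\[
\tau\Lambda\le C\|f^\ell\|_{L^\infty}+C\tau\|f^h\|_{\dot B^\sigma_{2,1}} .
\]
Thus, up to a smooth change of the density variable, the hybrid smallness conditions above imply \eqref{hyp}, and the endpoint $p=\infty$ is included. For small $\tau$, \eqref{hyp} also holds for all bounded data with $\inf\rho_0>0$ and $d+1$ bounded derivatives. Examples are periodic and quasi-periodic data, and fronts of any strength with large transverse variations. Vacuum is not covered.
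\end{rem}

The second result describes the relaxation limit.

\begin{thm}\label{thm2}
\emph{(i)} Under \eqref{hyp}, for all $s\ge0$,
\begin{equation}\label{rate}
\|\rho^\tau(s)-\N(s)\|_{L^\infty}\le C_0\tau G(s)\le C_0\,\tau\min\{\Lambda,s^{-1/2}\}.
\end{equation}

\emph{(ii)} If $\inf\rho_0>0$ and $(\rho_0-\bar\rho,v_0)\in B^\sigma_{2,1}$, then $\N-\bar\rho\in\widetilde{\mathcal C}(B^\sigma_{2,1})$ and
\[
\|\rho^\tau-\N\|_{\widetilde L^\infty(\R^+;B^\sigma_{2,1}(\R^d))}\to0\qquad\text{as }\tau\to0 .
\]

\emph{(iii)} The powers of $\tau$ and $s$ in \eqref{rate} are optimal. Let $\rho_-<\rho_+$, and let $\rho_0$ take values in $[\rho_-,\rho_+]$, with $\nabla\rho_0\in X$ and $\rho_0=\rho_\pm$ for $\pm x_1\ge1$. Let $\rho^\tau$ and $\tilde\rho^\tau$ correspond to $v_0\equiv0$ and $v_0\equiv e_1$. Then there is $c>0$ such that, for all $s\ge1$,
\[
\liminf_{\tau\to0}\frac1\tau\Big(\|\rho^\tau(s)-\N(s)\|_{L^\infty}+\|\tilde\rho^\tau(s)-\N(s)\|_{L^\infty}\Big)\ge cs^{-1/2}.
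\]
\end{thm}

\begin{rem}
In contrast with Theorem 1.2 of \cite{XW}, the convergence in (ii) loses no derivative and is global in space and time. For fixed $\tau$, \eqref{rate} shows that $\N$ is the large-time profile, whatever the data do at infinity. The $L^2$-based error estimates of \cite{CPS,P} are of a different kind, and we do not reprove them.
\end{rem}

The proof of Theorem \ref{thm1}(i) cannot use a global energy, since none is finite. Instead we show that, over a fixed number of relaxation times, the critical norm of the gradient contracts, up to the local oscillation of the solution. That oscillation is controlled by a pointwise comparison with $\N$, which is made first on the diffusion length and then on smaller scales by freezing coefficients, as in Schauder theory. The large amplitude is handled by applying the De Giorgi--Nash theorem to $\N$.

Several ingredients are borrowed. Uniformly local spaces for hyperbolic systems go back to Kato \cite{K}. The dyadic Lyapunov functionals of Section 3 are of the type used in \cite{XW,CD1}. Transferring the maximum principle from the limit equation is the strategy of \cite{PSX,CJ}, which build on \cite{P}; the corrected error $\rho-\N-\tau\dv(\rho v)$ is used in \cite{CJ}. Our vector potential $Z$ is a weighted variant of the antiderivative and stream function methods of \cite{HL,JR,CPS}.

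Section 2 collects the tools. Section 3 contains the dyadic energy inequality and the local theory. Theorem \ref{thm1} is proved in Section 4 and Theorem \ref{thm2} in Section 5. Three auxiliary lemmas are proved in the Appendix.

\medskip
\noindent\textbf{Notations.} We put $V=(\rho,v)$, $m=\rho v$, $B^s=B^s_{2,1}(\R^d)$, $\|\cdot\|_p=\|\cdot\|_{L^p(\R^d)}$, $\jp t=1+t$ and
\[
\osc f=\sup_{|x-y|\le1}|f(x)-f(y)| .
\]
The letter $\mathcal K$ denotes a compact subset of $(0,\infty)\times\R^d$. Unless indicated otherwise, $c,C>0$ depend only on $d$, $P$ and the pointwise bounds in force ($\rho_\pm,M$, or $\mathcal K$).

\section{Preliminary}

We use the nonhomogeneous Littlewood--Paley operators $\Delta_q$ ($q\ge-1$) and $S_j=\chi(2^{-j}D)=\sum_{q<j}\Delta_q$ ($j\ge0$) of \cite[Chapter 2]{BCD}. The Besov and Chemin--Lerner norms are
\[
\|f\|_{B^s}=\sum_q2^{qs}\|\Delta_qf\|_2,\qquad
\|f\|_{\widetilde L^r_T(B^s)}=\sum_q2^{qs}\|\Delta_qf\|_{L^r(0,T;L^2)} .
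\]
We set $\widetilde{\mathcal C}_T(B^s)=\widetilde L^\infty_T(B^s)\cap C([0,T];B^s)$, and $f\in\widetilde{\mathcal C}^1_T(B^s)$ means $f,\partial_tf\in\widetilde{\mathcal C}_T(B^s)$. No subscript means $T=\infty$. The usual product and composition estimates in these spaces \cite{BCD,XW} are used freely.

\begin{lem}\label{lemX}
\emph{(i)} With constants independent of $\tau>0$, we have $\|f\|_\infty\le C\|f\|_{X_\tau}$ and
\[
\|f\|_{X_\tau}\le C\|f\|_{\dot B^{d/2}_{2,1}}\le C\|f\|_{B^{d/2}},\qquad
\|f\|_{X_\tau}\le C\sum_{k\le d}\tau^k\|\nabla^kf\|_\infty .
\]
If $\tau\le1$, then also $\|f\|_{X_\tau}\le C\|f\|_X$.

\emph{(ii)} For $y\in\R^d$ and $L\ge1$, the function $f^{y,L}=\zeta((\cdot-y)/L)(f-f(y))$ satisfies
\[
\|f^{y,L}\|_2\le CL^{d+1}\osc f,\qquad \|f^{y,L}\|_{B^\sigma}\le CL^{d+1}\|\nabla f\|_X .
\]
\end{lem}

\begin{proof}
(i) Except for the last claim, scaling reduces us to $\tau=1$. We then use $H^d\subset B^{d/2}\subset L^\infty$ and $\|\zeta f\|_{B^{d/2}}\le C\|S_0f\|_\infty+C\|f-S_0f\|_{B^{d/2}}$. If $\tau\le1$, replacing $f$ by $\zeta((\cdot-y)/2)f$ does not change $\zeta f(y+\tau\cdot)$, which gives the last claim.

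(ii) On $B(y,2L)$ we have $|f-f(y)|\le CL\osc f\le CL\|\nabla f\|_X$. This gives the first bound. If $\phi$ is smooth and supported in a unit ball, and $s\le d/2$, then
\[
\|\phi f\|_{B^{s+1}}\le C\|\phi f\|_{B^s}+C\|f\nabla\phi\|_{B^s}+C_\phi\|\nabla f\|_X .
\]
Iterating until $s<0$, where $L^2\subset B^s$, we get $\|\phi f\|_{B^\sigma}\le C_\phi(\sup_{\operatorname{supp}\phi}|f|+\|\nabla f\|_X)$. Apply this to $f-f(y)$, writing $\zeta((\cdot-y)/L)$ as a sum of $O(L^d)$ such functions $\phi$ with uniformly bounded derivatives.
\end{proof}

The next three lemmas are variants of classical facts, and are proved in the Appendix. For a vector function $U$, put
\begin{equation}\label{bq}
b_q=2^{-q}\|\Delta_q\nabla U\|_2,\qquad \tilde b_q=\sum_{k\ge-1}\min\{1,2^{(d+2)(k-q)}\}\,b_k .
\end{equation}
Call a positive sequence $(\varpi_q)$ \emph{admissible} if $2^\sigma\le\varpi_{q+1}/\varpi_q\le2^{\sigma+1}$. Since $d+2>\sigma+1$, summing geometric series gives, for admissible weights and any time interval $I$,
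\begin{equation}\label{schur}
\sum_q\varpi_q\|\tilde b_q\|_{L^r(I)}\le C\sum_q\varpi_q\|b_q\|_{L^r(I)},\qquad1\le r\le\infty .
\end{equation}

\begin{lem}\label{lemC}
Let $U$ take values in a compact set near which $F$ is smooth, and let $\nabla U\in L^2\cap L^\infty$. Then, with $C$ depending only on $d$, $F$ and that set,
\[
\|[F(U),\Delta_q]\partial_iU\|_2\le C\|\nabla U\|_\infty\tilde b_q .
\]
\end{lem}

For Lipschitz $\rho_0$ with values in $[\rho_-,\rho_+]$, equation \eqref{pme} is uniformly parabolic. By the classical theory \cite[Chapter V]{LSU}, it has a unique solution $\N$ with values in $[\rho_-,\rho_+]$ that is continuous for $t\ge0$ and smooth for $t>0$.

\begin{lem}\label{lemN}
\emph{(i)} If $|P(\rho_0(x))-P(\rho_0(x_0))|\le A_1+A_2|x-x_0|^2$ for all $x$, with $A_2>0$, then
\[
|P(\N(t,x))-P(\rho_0(x_0))|\le A_1+A_2(|x-x_0|^2+Ct).
\]
\emph{(ii)} For $0\le s<t$,
\[
\|\nabla\N(s)\|_\infty+\frac{\|\N(t)-\N(s)\|_\infty}{\sqrt{t-s}}\le C\min\{\|\nabla\rho_0\|_\infty,s^{-1/2}\}.
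\]
\end{lem}

\begin{lem}\label{lemG}
Let $\alpha_*\in P'([\rho_-,\rho_+])$ and $j\ge0$. Let $\Gamma$ solve
\[
\partial_t^2\Gamma+\partial_t\Gamma=\alpha_*\Delta\Gamma,\qquad
\Gamma(0)=0,\qquad\partial_t\widehat\Gamma(0,\xi)=\chi(2^{-j}\xi).
\]
Then, for $i\le1$ and $k\le2$, uniformly in $\alpha_*$,
\[
|\partial_t^i\nabla^k\Gamma(t,x)|\le C_j\jp t^{-i-(d+k)/2}\big(1+|x|\jp t^{-1/2}\big)^{-d-2}.
\]
\end{lem}

\section{Symmetrization and local existence}

Let $\psi=\sqrt{P'(\rho)}$ and $\varrho=\int_1^\rho\sqrt{P'(r)}\,dr/r$. For classical solutions, \eqref{euler} is equivalent to the symmetric system
\begin{equation}\label{sym}
\partial_t\varrho+v\cdot\nabla\varrho+\psi\dv v=0,\qquad
\partial_tv+v\cdot\nabla v+\psi\nabla\varrho+v/\tau=0 .
\end{equation}
A direct computation shows that, for each $u\in\R^d$, it is invariant under
\begin{equation}\label{gal}
V(t,x)\longmapsto V\big(t,x-\tau(1-e^{-t/\tau})u\big)+(0,e^{-t/\tau}u).
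\end{equation}
We quote two known results. The first is the local theory in the critical space \cite{XK}; see also \cite[Proposition 3.1]{XW}. The second is finite propagation speed, given by the energy method in a cone \cite[Chapter 5]{Da}.

\begin{prop}\label{known}
\emph{(i)} Let $\bar V=(\bar\rho,0)$, and let $V_0\in\bar V+B^\sigma$ take values in some $\mathcal K$. For some $T>0$ there is a classical solution with $V-\bar V\in\widetilde{\mathcal C}_T(B^\sigma)\cap\widetilde{\mathcal C}^1_T(B^{\sigma-1})$. It continues in this class as long as its values stay in a compact subset of $(0,\infty)\times\R^d$ and $\|V-\bar V\|_{B^\sigma}$ stays bounded.

\emph{(ii)} For each $\mathcal K$ there is $c_*>0$ such that two classical solutions with values in $\mathcal K$, whose data agree on $B(x,c_*t)$, agree at $(t,x)$. In particular, classical solutions are unique.
\end{prop}

The following energy inequality requires no smallness.

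\begin{lem}\label{lemE}
Let $\tau\le1$, and let $V$ be a solution as in Proposition \ref{known}(i) with values in $\mathcal K$. Put $U=(\rho-\bar\rho,m)$ and $U_q=(\rho_q,m_q)=\Delta_qU$. Define $b_q,\tilde b_q$ by \eqref{bq}, and let
\[
\beta=\tau\|\nabla V\|_\infty^2+\tau^{-1}\|v\|_\infty^2 .
\]
There are functionals $\mathcal L_q\approx\|U_q\|_2^2$ for $q\ge0$, and $\mathcal L_{-1}\approx\|U\|_2^2$, such that
\begin{equation}\label{lyap}
\frac d{dt}\mathcal L_q+c\big(\tau b_q^2+\tau^{-1}\|m_q\|_2^2\big)\le C\beta\,\tilde b_q^{\,2},\qquad q\ge-1 .
\end{equation}
\end{lem}

\begin{proof}
Applying $\Delta_q$ to \eqref{euler} gives $\partial_t\rho_q+\dv m_q=0$ and
\begin{equation}\label{mq}
\partial_tm_q+v\cdot\nabla m_q+v(\dv m_q-v\cdot\nabla\rho_q)+P'(\rho)\nabla\rho_q+m_q/\tau=\mathcal R_q .
\end{equation}
Here $\mathcal R_q$ is a sum of commutators as in Lemma \ref{lemC}, for the function $(\rho,m)$. Hence $\tau\|\mathcal R_q\|_2^2\le C\beta\tilde b_q^{\,2}$.

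Let $\mu_q=\min\{\tau4^q,\tau^{-1}\}$, so that $\tau/4\le\mu_q\le2^q$. The quantity $I_q=\mu_q4^{-q}\int m_q\cdot\nabla\rho_q$ satisfies $|I_q|\le C\|U_q\|_2^2$. By \eqref{mq} and Young's inequality,
\[
\frac d{dt}\int m_q\cdot\nabla\rho_q+c\|\nabla\rho_q\|_2^2
\le C(4^q+\tau^{-2})\|m_q\|_2^2+C\|v\|_\infty^2\|\nabla U_q\|_2^2+C\|\mathcal R_q\|_2^2 .
\]
Since $\mu_q4^{-q}\le\tau$ and $\mu_q\le\tau^{-1}$, it follows that
\begin{equation}\label{cross}
\frac d{dt}I_q+c\mu_q4^{-q}\|\nabla\rho_q\|_2^2\le C\tau^{-1}\|m_q\|_2^2+C\beta\tilde b_q^{\,2}.
\end{equation}

For $q\ge0$, set $z_q=m_q-v\rho_q$ and $D_t=\partial_t+v\cdot\nabla$. Using $D_tv=-v/\tau-\nabla P/\rho$, we find
\[
D_t\rho_q+\dv z_q=-\rho_q\dv v,\qquad
D_tz_q+P'\nabla\rho_q+z_q/\tau=\mathcal R_q+\rho_q\nabla P/\rho .
\]
Therefore $\mathcal E_q=\int(P'\rho_q^2+|z_q|^2)\approx\|U_q\|_2^2$ obeys
\begin{align*}
\frac d{dt}\mathcal E_q+\frac2\tau\|z_q\|_2^2
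={}&-\int(P'+\rho P'')\rho_q^2\dv v\\
&+\int z_q\cdot\big(2\mathcal R_q+2(P''+P'/\rho)\rho_q\nabla\rho+z_q\dv v\big).
\end{align*}
The second integral is at most $\tau^{-1}\|z_q\|_2^2+C\beta\tilde b_q^{\,2}$. If $\tau2^q\ge1$, the first is bounded by $C\|\nabla v\|_\infty\|\rho_q\|_2^2$. If $\tau2^q<1$, we integrate by parts and bound it by $C\|v\|_\infty(2^q+\|\nabla\rho\|_\infty)\|\rho_q\|_2^2$. In both cases it is at most $C(\sqrt{\beta\mu_q}+\beta)\|\rho_q\|_2^2$. As $\tau^{-1}\|m_q\|_2^2\le2\tau^{-1}\|z_q\|_2^2+2\beta\|\rho_q\|_2^2$, we obtain
\begin{equation}\label{Eq}
\frac d{dt}\mathcal E_q+\frac1{2\tau}\|m_q\|_2^2\le C\sqrt{\beta\mu_q}\,\|\rho_q\|_2^2+C\beta\tilde b_q^{\,2}.
\end{equation}

For $q=-1$ we take the physical energy $\mathcal E_{-1}=\int(\frac12\rho|v|^2+\Pi(\rho))\approx\|U\|_2^2$, where $\Pi''=P'/\rho$ and $\Pi(\bar\rho)=\Pi'(\bar\rho)=0$. Its derivative is $-\tau^{-1}\int\rho|v|^2\le-c\tau^{-1}\|m_{-1}\|_2^2$.

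Now let $\mathcal L_q=\mathcal E_q+\kappa I_q$, with $\kappa>0$ small enough to preserve the equivalences and to absorb the first term on the right of \eqref{cross}. By Young's and Bernstein's inequalities, the first term on the right of \eqref{Eq} is absorbed by the dissipation in \eqref{cross}, at the cost of $C\beta b_q^2$. This proves \eqref{lyap}.
\end{proof}

We can now construct local solutions for bounded data. The essential point is the factor $1/8$ in \eqref{contr}.

\begin{prop}\label{local}
Let $\tau=1$ and $\mathcal K_0=[\rho_-/2,2\rho_+]\times\overline B(0,M+1)$. There are $T_1,C_1\ge1$ and $\eps_1>0$ such that, if $V_0$ takes values in $\mathcal K_0$ and $\|\nabla V_0\|_X\le\eps_1$, then a classical solution exists on $[0,T_1]$ and satisfies
\begin{gather}
\|\nabla V(t)\|_X+\|\partial_t\rho(t)\|_\infty\le C_1\|\nabla V_0\|_X\qquad(0\le t\le T_1),\label{growth}\\
\|\nabla V(T_1)\|_X\le\tfrac18\|\nabla V_0\|_X+C_1\osc V_0 .\label{contr}
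\end{gather}
\end{prop}

\begin{proof}
Let $T\ge1$; the constants $c,C$ below do not depend on $T$. First consider a solution as in Lemma \ref{lemE}, with $\bar\rho\in[\rho_-/2,2\rho_+]$ and $\delta=\|U(0)\|_{B^\sigma}$. While the continuous function $n(t)=\|U\|_{\widetilde L^\infty_t(B^\sigma)}$ is small, we have $\rho_-/4\le\rho\le4\rho_+$, $|v|\le1$ and $\beta\le Cn^2$. Then \eqref{lyap} and \eqref{schur} give $n(t)\le C\delta+C\sqrt T\,n(t)^2$ for $t\le T$. So, if $\sqrt T\delta$ is small, the solution exists on $[0,T]$ and $n(T)\le C\delta$. For $q\ge0$ we have $b_q^2\approx\mathcal L_q$, and Gronwall's lemma in \eqref{lyap} yields
\begin{equation}\label{small}
\|U(T)\|_{B^\sigma}\le Ce^{-cT}\delta+C\|U(0)\|_2+C\sqrt T\delta^2 .
\end{equation}
The middle term comes from $q=-1$. For small solutions the norms of $U$ and $V-\bar V$ are equivalent, both in $L^2$ and in $B^\sigma$, so these bounds also hold for $V-\bar V$.

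Now let $V_0$ be as in the statement, and put $e_0=\|\nabla V_0\|_X$. Let $c_*$ be the speed associated with $[\rho_-/4,4\rho_+]\times\overline B(0,M+2)$, and let $L=c_*T+2$. If $\sqrt TL^{d+1}e_0$ is small, Lemma \ref{lemX}(ii) shows that the preceding paragraph applies to the data $(\rho_0(y),0)+V_0^{y,L}$, for every $y$. Let $V^y$ be the image of that solution under \eqref{gal} with $u=v_0(y)$. Then $V^y(0)=V_0$ on $B(y,L)$.

By Proposition \ref{known}(ii), $V^y=V^{y'}$ on $[0,T]\times(B(y,2)\cap B(y',2))$. Setting $V=V^y$ on $[0,T]\times B(y,2)$ therefore defines a classical solution. It satisfies $\|\nabla V(t)\|_X\le CL^{d+1}e_0$ and, by \eqref{small},
\[
\|\nabla V(T)\|_X\le CL^{d+1}\big(e^{-cT}e_0+\osc V_0\big)+C\sqrt TL^{2d+2}e_0^2 .
\]
Choose $T=T_1$ so that $CL^{d+1}e^{-cT}\le1/16$, and then choose $\eps_1$ small. The bound on $\partial_t\rho$ follows from the mass equation.
\end{proof}

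\section{Global existence}

If $\Lambda=0$ the solution is $(\rho_0,e^{-t/\tau}v_0)$, so assume $\Lambda>0$. The function $V(\tau t,\tau x)$ solves \eqref{euler} with relaxation time $1$, and the corresponding solution of \eqref{pme} is $\N(\tau^2t,\tau x)$. Until the end of the proof of Theorem \ref{thm1}(i) we therefore take $\tau=1$, and denote by $\eps=\|\nabla V_0\|_X$ the original product $\tau\Lambda$. Put
\[
g(t)=(\eps^{-2}+t)^{-1/2},\qquad w=\rho-\N,\qquad
\mathcal F(t)=\|\nabla V(t)\|_X+\|w(t)\|_\infty .
\]
Our aim is $\mathcal F\le Cg$. The following \emph{a priori} estimate controls the terms which \eqref{contr} does not.

\begin{prop}\label{apriori}
There are $\eps_2\in(0,1)$ and, for each $\theta\in(0,1)$, a constant $C_\theta$, all independent of $K,T,\eps$, with the following property. Let $K\ge1$ and $K^6\eps\le\eps_2$, and let $V$ be a classical solution with
\begin{equation}\label{boot}
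\mathcal F(t)\le Kg(t)\qquad(0\le t\le T).
\end{equation}
Then, on $[0,T]$, $V$ takes values in $\mathcal K_0$ and
\begin{gather}
\|v(t)\|_\infty\le Me^{-t}+CKg(t),\label{vinf}\\
\|w(t)\|_\infty+\osc V(t)\le\big(\theta K+C_\theta\nu(t)\big)g(t),\qquad\nu(t):=1+K\jp t^{-1/2}.\label{gain}
\end{gather}
\end{prop}

\begin{proof}
For $s\le t$ we have
\begin{equation}\label{slow}
g(s)\le\jp{t-s}^{1/2}g(t),\qquad\nu(s)\le\jp{t-s}^{1/2}\nu(t).
\end{equation}
Also $\|\nabla\N(t)\|_\infty\le Cg(t)$ by Lemma \ref{lemN}. Since $|w|\le K\eps\le\eps_2$, the density lies in $[\rho_-/2,2\rho_+]$ if $\eps_2$ is small. With $h'=P'/\rho$, the velocity solves
\begin{equation}\label{veq}
\partial_tv+v\cdot\nabla v+v=-\nabla h(\rho).
\end{equation}
Integrating along particle paths and using \eqref{slow} gives \eqref{vinf}. Hence $|v|\le M+1$ for small $\eps_2$.

In Steps 1--3 we fix $(t,x)\in[0,T]\times\R^d$, and set
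\[
R=1/g(t),\qquad\omega(y)=R^{-d}(1+|y-x|/R)^{-d-1},\qquad\|f\|_\omega^2=\int\omega|f|^2 .
\]
Note that $\int\omega\le C$, $|\nabla\omega|\le C\omega/R$, $R\ge1$ and $t\le R^2$.

\medskip\noindent\textbf{Step 1. Dissipation of $\nabla v$.}
Let $e=|\nabla\varrho|^2+|\nabla v|^2$. Differentiating \eqref{sym} gives
\[
\partial_se+\dv\Big(ev+2\psi\sum_i\partial_i\varrho\,\partial_iv\Big)+2|\nabla v|^2=O(|\nabla V|^3).
\]
This holds in the sense of distributions, because $X\subset H^1_{\rm loc}\cap L^\infty$ for $d\ge2$. For $s\le t$ we have $1/R\le g(s)$, so \eqref{boot} implies
\[
\frac d{ds}\int\omega e+2\|\nabla v\|_\omega^2\le CK^3g(s)^3,\qquad\int\omega e\le CK^2g(s)^2 .
\]
Multiply the first inequality by $g^{-1/2}$ and integrate. Since $(g^{-1/2})'=\frac14g^{3/2}$ and $\int_0^\infty g^{5/2}=4\sqrt\eps$, we get
\[
\int_0^tg^{-1/2}\|\nabla v\|_\omega^2\,ds\le CK^3\sqrt\eps\le C .
\]
By \eqref{vinf}, also $\int_0^tg^{1/2}\|v\|_\infty^2\,ds\le C+CK^2\sqrt\eps\le C$.

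Put $A(s)=\|\nabla v\|_\omega+Kg\|v\|_\infty$. As $K^2g\le1$, these two bounds give $\int_0^tg^{-1/2}A^2\,ds\le C$. Let $H=\dv(\rho v\otimes v)$. Then $\|\dv m\|_\omega\le CA$ and $\|H\|_\omega\le C\|v\|_\infty A$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{diss}
\int_0^t\big(\|\dv m\|_\omega^2+\|H\|_\omega\big)\,ds\le C .
\end{equation}

\medskip\noindent\textbf{Step 2. Comparison with $\N$ on the scale $R$.}
Write $P(\rho)-P(\N)=\alpha w$, where $\alpha=\int_0^1P'(\N+rw)\,dr\in[c,C]$. Define the bounded vector field
\[
Z(s)=-m(s)-\int_0^s\big(m+\nabla P(\N)\big)\,ds' .
\]
By \eqref{euler} and \eqref{pme},
\begin{equation}\label{Zeq}
\dv Z=w-\dv m=:W,\qquad\partial_sZ=\nabla(\alpha w)+H .
\end{equation}
Consequently
\begin{align}
\frac12\frac d{ds}\|Z\|_\omega^2
&=-\int\omega\alpha w^2+\int\alpha w\,(\omega\dv m-\nabla\omega\cdot Z)+\int\omega Z\cdot H\notag\\
&\le C\|\dv m\|_\omega^2+CR^{-2}\|Z\|_\omega^2+\|H\|_\omega\|Z\|_\omega .\label{Zen}
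\end{align}
We have $|Z(0)|\le\rho_+M$ and $t\le R^2$. Gronwall's lemma for $1+\|Z\|_\omega^2$, together with \eqref{diss}, gives a bound independent of $K$:
\begin{equation}\label{Zb}
\sup_{0\le s\le t}\|Z(s)\|_\omega\le C .
\end{equation}

\medskip\noindent\textbf{Step 3. Pointwise comparison.}
Let $j\ge0$ and $0<\eta\le1/2$ be parameters, and let $\Gamma$ be the kernel of Lemma \ref{lemG} with $\alpha_*=P'(\N(t,x))$. Put $t_0=\max\{0,t-\eta^2R^2\}$. Then $g(s)\le2g(t)$ on $[t_0,t]$, and in this step we abbreviate $g=g(t)$. By \eqref{Zeq},
\[
\partial_sw=W-w-\Delta P(\N),\qquad
\partial_sW=\alpha_*\Delta w+\Delta\big((\alpha-\alpha_*)w\big)+\dv H .
\]
Differentiate $(\partial_t\Gamma)(t-s)*w(s)+\Gamma(t-s)*W(s)$ in $s$ and integrate over $[t_0,t]$. The equation for $\Gamma$ gives $S_jw(t,x)=J_0+J_1+J_2+J_3$, where
\begin{align*}
J_0&=\partial_t\Gamma(t-t_0)*w(t_0)+\Gamma(t-t_0)*W(t_0),\\
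J_1&=-\int_{t_0}^t\partial_t\Gamma(t-s)*\Delta P(\N(s))\,ds,\\
J_2&=\int_{t_0}^t\Delta\Gamma(t-s)*\big((\alpha-\alpha_*)w\big)(s)\,ds,\\
J_3&=\int_{t_0}^t\Gamma(t-s)*\dv H(s)\,ds,
\end{align*}
and all convolutions are evaluated at $x$.

If $t_0=0$, then $w(0)=0$ and $|W(0)|\le C\eps\le Cg$. If $t_0>0$, then $\eta R\le\jp{t-t_0}^{1/2}\le2R$, so Lemma \ref{lemG} gives
\[
|\nabla\Gamma(t-t_0,x-y)|\le C_j\eta^{-d-1}g\,\omega(y),\qquad
\|\partial_t\Gamma(t-t_0)\|_1\le C_j\eta^{-2}g^2 .
\]
We then use $W=\dv Z$, \eqref{Zb} and $|w|\le1$. In both cases
\[
|J_0|\le C_j\eta^{-d-1}g .
\]

In $J_1$ we move one derivative onto the kernel, and obtain
\[
|J_1|\le C_j\,g\int_{t_0}^t\jp{t-s}^{-3/2}ds\le C_j\,g .
\]

For $s\in[t_0,t]$, Lemma \ref{lemN}(ii) and \eqref{boot} give
\[
|\alpha(s,y)-\alpha_*|\le C|w(s,y)|+C|\N(s,y)-\N(t,x)|\le Cg\big(K+|x-y|+\sqrt{t-s}\big).
\]
It matters here that $K$ does not multiply the distance. It follows that
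\[
|J_2|\le C_jKg^2\int_0^{\eta^2R^2}\big(K\jp r^{-1}+\jp r^{-1/2}\big)\,dr
\le C_j\big(K^2g^2\log(1+R^2)+\eta Kg\big).
\]

In $J_3$ we may move either one or two derivatives onto the kernel. The integrand is thus at most
\[
C_j\min\big\{\jp{t-s}^{-1/2}Kg\|v(s)\|_\infty,\ \jp{t-s}^{-1}\|v(s)\|_\infty^2\big\}.
\]
By \eqref{vinf}, for each $s$ either $\|v(s)\|_\infty\le2Me^{-s}$ or $\|v(s)\|_\infty\le CKg$. We use the first bound in the first case and the second bound in the other. This gives
\[
|J_3|\le C_j\big(K\jp t^{-1/2}g+K^2g^2\log(1+R^2)\big).
\]

Finally, $K^2g\log(1+R^2)\le CK^2\sqrt\eps\le C$, and $\|w-S_jw\|_\infty\le C2^{-j}\|\nabla w\|_\infty\le C2^{-j}Kg$. Since $x$ is arbitrary,
\[
\|w(t)\|_\infty\le\big((C2^{-j}+C_j\eta)K+C_j\eta^{-d-1}\nu(t)\big)g(t).
\]
Given $\theta'>0$, choose first $j$ large and then $\eta$ small. We conclude that
\begin{equation}\label{wb}
\|w(t)\|_\infty\le\big(\theta'K+C_{\theta'}\nu(t)\big)g(t)\qquad(0\le t\le T).
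\end{equation}

\medskip\noindent\textbf{Step 4. Oscillation of $V$.}
Clearly $\osc\rho\le2\|w\|_\infty+Cg$. Let $l\ge0$. Writing $h(\rho)=h(\N)+O(|w|)$ and using \eqref{vinf}, we get
\[
\|\nabla S_l(\nabla h(\rho)+v\cdot\nabla v)\|_\infty
\le C_l\big(\|w\|_\infty+g+Kg\|v\|_\infty\big)\le C_l\big(\|w\|_\infty+\nu g\big).
\]
Apply $\nabla S_l$ to \eqref{veq} and integrate against $e^{-(t-s)}$. By \eqref{wb}, \eqref{slow} and $e^{-t}\eps\le Cg(t)$,
\[
\osc v(t)\le2\|v-S_lv\|_\infty+\|\nabla S_lv\|_\infty
\le\big(C2^{-l}K+C_l\theta'K+C_{l,\theta'}\nu(t)\big)g(t).
\]
Choosing first $l$ and then $\theta'$ in terms of $\theta$ proves \eqref{gain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(i)]
Let $t_n=nT_1$ and $k_n=\max\{1,\mathcal F(t_n)/g(t_n)\}$, so that $k_0=1$. Assume $\eps^2T_1\le1$, which gives $g(t_n)\le2g(t_{n+1})$. Whenever Proposition \ref{local} applies at time $t_n$, estimate \eqref{growth} and Lemma \ref{lemN}(ii) give
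\begin{equation}\label{step}
\mathcal F(t)\le C_2k_ng(t)\qquad(t_n\le t\le t_{n+1}),
\end{equation}
with $C_2\ge1$ depending only on $d,P,\rho_\pm,M$.

We fix the remaining constants in the following order. Let $\theta=1/(12C_1C_2)$. Choose an integer $n_0$ with $12C_1C_2C_\theta\jp{n_0}^{-1/2}\le1$. Put
\[
K'=\max\{12C_1C_\theta,\ C_2^{n_0}\},\qquad K=C_2K' .
\]
Finally choose $\delta_0$ with $\delta_0^2T_1\le1$, $K\delta_0\le\eps_1$ and $K^6\delta_0\le\eps_2$, and let $\eps\le\delta_0$.

We prove by induction that the solution exists on $[0,t_n]$, satisfies \eqref{boot} there, and has $k_n\le\min\{K',C_2^n\}$. This is clear for $n=0$. Assume it for $n$. By Proposition \ref{apriori}, $V(t_n)$ takes values in $\mathcal K_0$, and $\|\nabla V(t_n)\|_X\le K\eps\le\eps_1$. So Proposition \ref{local} extends the solution to $t_{n+1}$. By \eqref{step}, the bound \eqref{boot} holds up to $t_{n+1}$, and $k_{n+1}\le C_2^{n+1}$. If $n<n_0$, this already gives $k_{n+1}\le K'$. If $n\ge n_0$, we use \eqref{contr}, and then \eqref{gain} at $t_n$ and $t_{n+1}$:
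\begin{align*}
\mathcal F(t_{n+1})&\le\tfrac18K'g(t_n)+C_1\osc V(t_n)+\|w(t_{n+1})\|_\infty\\
&\le\Big(\tfrac14K'+3C_1\theta K+3C_1C_\theta+3C_1C_\theta K\jp{n_0}^{-1/2}\Big)g(t_{n+1}).
\end{align*}
Each of the four terms in the bracket is at most $K'/4$. This completes the induction.

The solution is thus global, takes values in $\mathcal K_0$, and satisfies \eqref{vinf} and
\begin{equation}\label{final}
\|\nabla V(t)\|_X+\|\rho(t)-\N(t)\|_\infty\le Kg(t)\qquad(t\ge0).
\end{equation}
It is unique by Proposition \ref{known}(ii). Undoing the scaling, with $g(t/\tau)=\tau G(\tau t)$, gives \eqref{decay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(ii)]
We return to general $\tau\le1$. On its lifespan, the solution of Proposition \ref{known}(i) coincides with the global one. Hence Lemma \ref{lemE} applies with $\mathcal K=\mathcal K_0$. By \eqref{decay},
\[
\sqrt{\beta(t)}\le C\sqrt\tau\,G(\tau t)+Cf(t),\qquad f(t)=\tau^{-1/2}e^{-t/\tau}.
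\]
Let $(\varpi_q)$ be admissible with $\varpi_q=O(2^{q\sigma})$. For a compact interval $I=[t_0,t_1]$ of the lifespan, the quantity
\[
Y(I)=\sum_q\varpi_q\Big(\sup_I\mathcal L_q^{1/2}+\tau^{1/2}\|b_q\|_{L^2(I)}+\tau^{-1/2}\|m_q\|_{L^2(I;L^2)}\Big)
\]
is finite. Integrate \eqref{lyap}, take square roots and sum over $q$. Using \eqref{schur} and $b_q\le C\mathcal L_q^{1/2}$, we obtain
\begin{equation}\label{Y}
Y(I)\le C\sum_q\varpi_q\mathcal L_q(t_0)^{1/2}
+C_3\Big(G(\tau t_0)\min\{1,\sqrt{\tau|I|}\}+\|f\|_{L^2(I)}\Big)Y(I).
\end{equation}

Let $\vartheta=1/(4C_3)$. Cut the time axis at the points where $1+\Lambda^2\tau t=(1+\vartheta^2)^k$, $k=0,1,\dots$, and stop at the first one where $G(\tau t)\le\vartheta$. This takes at most $C\log(2+\Lambda)$ cuts. On every subinterval of a resulting piece, the first term in the bracket of \eqref{Y} is at most $\vartheta$. Since $\int_0^\infty f^2=1/2$, at most $\vartheta^{-2}$ further cuts make the second term at most $\vartheta$ as well. On each piece the last term of \eqref{Y} can now be absorbed. Iterating over the pieces gives
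\begin{equation}\label{weighted}
Y([0,T])\le C(1+\Lambda)^C\sum_q\varpi_q\|\Delta_qU(0)\|_2
\end{equation}
for all $T$ in the lifespan, with $C$ independent of $T$, $\tau$ and the weights.

Take $\varpi_q=2^{q\sigma}$. We have $\Lambda\le CE_0$ and $\|U(0)\|_{B^\sigma}\le CE_0$. Moreover, $v=m/\bar\rho+m(1/\rho-1/\bar\rho)$ implies
\[
\|v\|_{\widetilde L^r_T(B^\sigma)}\le C\big(1+\|\rho-\bar\rho\|_{\widetilde L^\infty_T(B^\sigma)}\big)\|m\|_{\widetilde L^r_T(B^\sigma)},\qquad r=2,\infty .
\]
So the lifespan is infinite by Proposition \ref{known}(i), and \eqref{energy} holds. The regularity of $\partial_tV$ follows from the equations.
\end{proof}

\begin{rem}\label{remW}
Estimate \eqref{weighted} holds for every admissible sequence. Indeed, it applies to the admissible sequences $\min\{\varpi_q,n2^{q\sigma}\}$, and we may let $n\to\infty$.
\end{rem}

\section{Relaxation limit}

\begin{proof}[Proof of Theorem \ref{thm2}]
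(i) This is the bound on $\rho-\N$ in \eqref{final}, since $g(s/\tau^2)=\tau G(s)$.

(ii) Theorem \ref{thm1} applies for all small $\tau$. In this part, constants may depend on $E_0$. Put $w(t)=\rho(t)-\N(\tau t)$ and
\[
Z(t)=-\tau m(t)-\int_0^t\big(m(t')+\tau\nabla P(\N(\tau t'))\big)\,dt' .
\]
With $\alpha$ and $H$ as in Section 4, we have $\dv Z=w-\tau\dv m$ and $\partial_tZ=\tau\nabla(\alpha w)+\tau H$. Repeat the computation \eqref{Zen} with the weight $\omega=(1+|y|/R)^{-d-1}$, where $R\ge1$ is now arbitrary:
\[
\frac d{dt}\|Z\|_\omega^2\le C\tau^3\|\dv m\|_2^2+C\tau R^{-2}\|Z\|_\omega^2+\|H\|_2\big(\tau^2+\|Z\|_\omega^2\big).
\]
Since $\|H\|_2\le C\|m\|_{B^\sigma}\|v\|_{B^\sigma}$, estimates \eqref{energy} and \eqref{weighted} give $\int_0^\infty(\|\dv m\|_2^2+\|H\|_2)\,dt\le C\tau$. Also $\|Z(0)\|_2\le C\tau$. Hence $\|Z(t)\|_\omega^2\le C\tau^2e^{C\tau t/R^2}$. Letting $R\to\infty$, we get $\|Z(t)\|_2\le C\tau$ for all $t$. As $w=\dv(Z+\tau m)$,
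\begin{equation}\label{block}
\sup_{s\ge0}\|\Delta_q(\rho^\tau-\N)(s)\|_2\le C2^q\tau .
\end{equation}

Because $U(0)\in B^\sigma$, there is an admissible sequence with $2^{-q\sigma}\varpi_q\uparrow\infty$ and $\sum_q\varpi_q\|\Delta_qU(0)\|_2\le1$. By Remark \ref{remW},
\[
\sum_q\varpi_q\sup_{s\ge0}\|\Delta_q(\rho^\tau(s)-\bar\rho)\|_2\le C
\]
for all small $\tau$. By \eqref{block} and Fatou's lemma, $\N-\bar\rho$ obeys the same bound. Thus, for each $Q\ge0$,
\[
\|\rho^\tau-\N\|_{\widetilde L^\infty(B^\sigma)}\le C2^{Q(\sigma+1)}\tau+C2^{Q\sigma}/\varpi_Q .
\]
Let $\tau\to0$ and then $Q\to\infty$. The limit $\N-\bar\rho$ is continuous in time with values in $B^\sigma$, because the convergence is uniform.

(iii) By Lemma \ref{lemX}(i), both solutions are global for small $\tau$. By \eqref{gal} and uniqueness, $\tilde\rho^\tau(s,x)=\rho^\tau(s,x-\ell e_1)$ with $\ell=\tau(1-e^{-s/\tau^2})$. The sum of the two errors is therefore at least $\|\N(s,\cdot+\ell e_1)-\N(s)\|_\infty$. So the lower limit in the statement is at least $\|\partial_1\N(s)\|_\infty$.

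The function $\rho_0$ is constant on the balls of radius $r$ around $x_\pm=\pm(1+r)e_1$. Lemma \ref{lemN}(i), with $A_1=0$ and $A_2=Cr^{-2}$, gives $|\N(s,x_\pm)-\rho_\pm|\le Cs/r^2$. If $r$ is a large fixed multiple of $\sqrt s$, then $\N(s,x_+)-\N(s,x_-)\ge(\rho_+-\rho_-)/2$. The mean value theorem gives $\|\partial_1\N(s)\|_\infty\ge cs^{-1/2}$ for $s\ge1$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lemC}]
We may assume that $F$ is smooth and compactly supported in the whole space. Let $p=\max\{q-3,0\}$, $f^\flat=S_pF(U)$ and $f^\sharp=F(U)-f^\flat$. By the Fourier supports, only the blocks $\Delta_k\partial_iU$ with $|k-q|\le3$ contribute to $[f^\flat,\Delta_q]\partial_iU$. The mean value theorem shows that $[f^\flat,\Delta_q]$ has norm at most $C2^{-q}\|\nabla U\|_\infty$ on $L^2$ \cite[Lemma 2.97]{BCD}. Also $\|f^\sharp\|_\infty\le C2^{-q}\|\nabla U\|_\infty$. Therefore
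\[
\|[F(U),\Delta_q]\partial_iU\|_2\le C\|\nabla U\|_\infty\Big(\sum_{|k-q|\le3}b_k+\|f^\sharp\|_2\Big).
\]
To bound $f^\sharp$ we use Meyer's telescoping series
\[
F(U)=F(S_0U)+\sum_{k\ge0}F_k,\qquad
F_k=\int_0^1F'(S_kU+r\Delta_kU)\,dr\;\Delta_kU .
\]
The chain rule and Bernstein's inequality give $\|\nabla^nF_k\|_2\le C2^{nk}b_k$ for $0\le n\le d+2$, and $\|\nabla^{d+2}F(S_0U)\|_2\le Cb_{-1}$. Since $\|\phi-S_p\phi\|_2\le C\min\{\|\phi\|_2,2^{-p(d+2)}\|\nabla^{d+2}\phi\|_2\}$, we conclude that $\|f^\sharp\|_2\le C\tilde b_q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemN}]
(i) The bounded function $u=P(\N)-P(\rho_0(x_0))$ solves $\partial_tu=a\Delta u$, where $a=P'(\N)$ lies between two positive constants. The function $A_1+A_2(|x-x_0|^2+2d\,t\sup a)$ is a supersolution and tends to infinity with $|x|$. By the maximum principle it dominates $\pm u$.

(ii) Let $\ell=\|\nabla\rho_0\|_\infty>0$ and $s>0$. Since $|x-x_0|\le\sqrt s+|x-x_0|^2/\sqrt s$, part (i) gives
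\begin{equation}\label{oscu}
|u|\le C\min\{\ell\sqrt s,1\}\qquad\text{on }[0,s]\times B(x_0,\sqrt s).
\end{equation}
Rescale this cylinder parabolically to $[0,1]\times B(0,1)$. We use two classical interior estimates. First, a bounded solution of $\partial_t\N=\dv(a\nabla\N)$ has a H\"older norm on $[1/4,1]\times B(0,3/4)$ controlled by its supremum and the ellipticity constants (De Giorgi--Nash, \cite[Chapter III, \S10]{LSU}). Thus $a=P'(\N)$ is H\"older continuous there, with controlled exponent and norm. Second, for such a coefficient, the Schauder estimate \cite[Chapter IV, \S10]{LSU} for $\partial_tu=a\Delta u$ gives $|\nabla u(1,0)|\le C\sup|u|$. Scaling back and using \eqref{oscu} proves the gradient bound.

Finally, apply \eqref{oscu} on a time interval of length $t-s$, with $\N(s)$ as the initial datum. This gives $\|\N(t)-\N(s)\|_\infty\le C\|\nabla\N(s)\|_\infty\sqrt{t-s}$.
\end{proof}

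\begin{proof}[Proof of Lemma \ref{lemG}]
We have
\[
\widehat\Gamma(t,\xi)=\chi(2^{-j}\xi)\,\frac{e^{\lambda_+t}-e^{\lambda_-t}}{\lambda_+-\lambda_-},\qquad
\lambda_\pm=\frac{-1\pm\sqrt{1-4\alpha_*|\xi|^2}}2 .
\]
Where $\alpha_*|\xi|^2\le1/8$, the roots are smooth and separated. There $\lambda_-\le-1/2$, $\lambda_+\le-\alpha_*|\xi|^2$, and $\lambda_+$ vanishes to second order at $\xi=0$.

On the rest of the compact support, $\operatorname{Re}\lambda_\pm\le-1/8$. The fundamental matrix of $\phi''+\phi'+\alpha_*|\xi|^2\phi=0$ therefore decays exponentially in $t$, uniformly on that set. By Duhamel's formula, so do all its $\xi$-derivatives.

Substitute $\xi=\xi'\jp t^{-1/2}$, and note that $|\xi'|^2\le C_j\jp t$ on the support. In both regions, every $\xi'$-derivative of $\jp t^{\,i}(\partial_t^i\widehat\Gamma)(t,\xi'\jp t^{-1/2})$, $i=0,1$, is then $O(e^{-c_j|\xi'|^2})$, uniformly in $t$ and $\alpha_*$. These functions form a bounded subset of the Schwartz class, and so do their inverse Fourier transforms. Undoing the substitution gives the stated bound.
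\end{proof}

\end{document}
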